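\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\Q_{\ge0}}
\newcommand{\Rp}{\R_{\ge0}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rsem}[1]{[\![#1]\!]_{\mathrm{rat}}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Contextual Equivalence for Signal Flow Graphs over Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bonchi, Piedeleu, Soboci\'nski and Zanasi proved that the affine signal flow calculus is fully abstract over any field, and proposed the natural numbers, where the calculus contains Petri nets, as the next case. We prove full abstraction over the natural numbers, the nonnegative reals, all right Noetherian rings and all finite semirings. Over the natural numbers we show that contextual equivalence is $\Pi^0_2$-complete, so it has no effective axiomatisation. Finally, we show that full abstraction fails over the nonnegative rationals and over a commutative ring.
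\keywords{signal flow graphs \and Petri nets \and full abstraction \and contextual equivalence \and linear-constraint loops}
\end{abstract}

\section{Introduction}

A semantics is fully abstract when it identifies exactly the programs that no context can tell apart. For relational models of dataflow this is a demanding property. A denotation may be an uncountable set of infinite trajectories, whereas a context is a finite piece of syntax that returns one bit.

Bonchi, Piedeleu, Soboci\'nski and Zanasi~\cite{BPSZ20} established the property for the \emph{affine signal flow calculus}, a language of adders, amplifiers and registers in which the bit records whether a closed circuit can run forever. Their signals take values in a field. The same syntax and transition rules make sense over any semiring, and over $\N$ they give the affine version of the \emph{resource calculus}~\cite{BHPSZ19}, which contains Petri nets. The conclusion of~\cite{BPSZ20} names this as the next case to treat.

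We settle that case: over $\N$, two circuits are contextually equivalent exactly when they denote the same relation on Laurent series. The same holds over $\Rp$, over finite semirings, and over right Noetherian rings. The last case contains the theorem of~\cite{BPSZ20}.

Over a field, different circuits are separated by a context that produces a single rational trajectory. This method is unavailable over $\N$, where a circuit may have trajectories but no rational ones. We use linear programming duality over an ordered field of rational functions instead. It divides the wires of a circuit into two classes: on one, nonnegativity can be ignored, and on the other, the signals are bounded. It follows that any difference between circuits appears in a finite prefix of a trajectory of at most exponential growth, and a context can test for such a trajectory.

It is then natural to ask for a complete axiomatisation over $\N$, like the one for fields, and for a theorem covering every semiring. We show that neither exists. Both negative answers use an exact simulation of counter machines by circuits. It implies that contextual equivalence over $\N$ is $\Pi^0_2$-complete. It also implies that full abstraction fails over $\Qp$, although it holds over $\N$, $\Z$, $\Q$, $\R$ and $\Rp$.

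\paragraph{Related work.}
The calculus and its contextual equivalence are those of~\cite{BPSZ20}, which builds on~\cite{BSZ15,BPSZ19}. The axiomatisation of the resource calculus in~\cite{BHPSZ19} concerns a finer equivalence, in which the state is part of the denotation. Comfort and de Felice~\cite{CdF26} recover infinite behaviours from finite observations when signals range over compact spaces. Proposition~\ref{prop:closed} has a similar purpose for the noncompact spaces $\N$ and $\Rp$.

Our arguments for rings and finite semirings use classical methods. For commutative rings, Lemmas~\ref{lem:div} and~\ref{lem:rat} are forms of Krull's theorem and of flatness of completion; see~\cite{RWK72,ZM96} for systems over Noetherian rings. For $\N$ and $\Rp$ we borrow Tucker's complementarity theorem~\cite{Tucker56} and the idea of linear programming over rational functions~\cite{Jeroslow73}.

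Trace equivalence of labelled Petri nets is known to be undecidable (see~\cite{Jancar95}). Here even the observation is undecidable. It is an instance of termination of a single-path linear-constraint loop from a given initial state; such loops are surveyed in~\cite{BGOW25}. For integer loops, Ben-Amram, Genaim and Masud~\cite{BGM12} proved undecidability when one irrational coefficient is allowed, and an EXPSPACE lower bound for rational coefficients and partially specified input. To our knowledge, undecidability with integer coefficients (Corollary~\ref{cor:loops}) is new. The initial state matters: Karimov, Ouaknine and Worrell~\cite{KOW26} show that, over the reals, termination from \emph{all} initial states is decidable.

\paragraph{Outline.}
Section~\ref{sec:background} recalls the calculus. Section~\ref{sec:fa} proves full abstraction. Section~\ref{sec:machines} simulates counter machines, and Section~\ref{sec:axioms} deduces the complexity of contextual equivalence. Section~\ref{sec:limits} gives the two counterexamples. Routine proofs are in Appendix~\ref{app}.

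\section{Background: the Calculus over a Semiring}\label{sec:background}

Fix a semiring $R$, not necessarily commutative. A \emph{Laurent series} $\sigma\in R((x))$ is a sum $\sum_{t\in\Z}\sigma(t)x^t$ with $\sigma(t)=0$ for all sufficiently negative $t$. We call $t$ the \emph{time}. For vectors of series, $\sigma=_T\tau$ means that $\sigma(t)=\tau(t)$ for all $t<T$. If $\sigma=_T0$, then $\sigma$ \emph{vanishes before} $T$. The \emph{closure} of $X\subseteq R((x))^n$ consists of those $\sigma$ such that, for every $T$, some $\tau\in X$ has $\tau=_T\sigma$. A set of series is \emph{closed} if it equals its closure.

\subsection{Syntax and Denotational Semantics}

A \emph{circuit} $c$ of sort $(n,m)$ has $n$ left ports and $m$ right ports, and denotes a relation $\sem c\subseteq R((x))^n\times R((x))^m$. The generators and their denotations are listed below. Here $r\in R$, the variables $u,v$ range over $R((x))$, and $\bullet$ is the empty vector.
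\[
\begin{array}{lll@{\qquad}lll}
\mathsf{copy}&(1,2)&\{(u,(u,u))\}&\mathsf{discard}&(1,0)&\{(u,\bullet)\}\\
\mathsf{add}&(2,1)&\{((u,v),u+v)\}&\mathsf{zero}&(0,1)&\{(\bullet,0)\}\\
\mathsf{amp}_r&(1,1)&\{(u,ru)\}&\mathsf{one}&(0,1)&\{(\bullet,1)\}\\
\mathsf{reg}&(1,1)&\{(u,xu)\}
\end{array}
\]
Each generator $g$ has a mirror image $g^\circ$, denoting the converse relation. There are also constants for the empty circuit, the identity wire and the swap of two wires. Circuits are combined by $c\,;d$, which denotes relational composition, and by $c\oplus d$, which denotes the product of relations.

A series is \emph{rational} if it has the form $\pi+x^T\sum_{j\ge0}UH^jw\,x^j$, for a Laurent polynomial $\pi$ and a row $U$, a square matrix $H$ and a column $w$ over $R$. Restricting all wires to rational series gives a second semantics, $\rsem c$. Over a field the rational series are the fractions of polynomials, and $\rsem c$ is the denotation used in~\cite{BPSZ20}.

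\subsection{Operational Semantics}

We use the rules of~\cite{BPSZ20}, with values in $R$. A state stores one value in each register. A transition takes place at a time $t\in\Z$ and is labelled by one value for each port.
\begin{itemize}
\item $\mathsf{reg}$ shows its stored value on the right, and stores the value seen on the left.
\item $\mathsf{one}$ shows $1$ if $t=0$, and $0$ otherwise.
\item The other constants are stateless and allow the labels in their defining relation, read over $R$. Mirror images exchange left and right.
\item In $c\,;d$ and $c\oplus d$ both parts move at once. In $c\,;d$ they must agree on the shared ports.
\end{itemize}
A \emph{computation} starts at any time $t_0\le0$, with all registers holding $0$, and makes transitions at times $t_0,t_0+1,\dots$. The labels of an infinite computation, extended by zeros before $t_0$, form its \emph{trajectory}.

\begin{proposition}\label{prop:traj}
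Over every semiring, $\sem c$ is the set of trajectories of $c$.
\end{proposition}
\begin{proof}See Appendix~\ref{app}.\qed\end{proof}

\subsection{Definable Sets}

A \emph{system} is a matrix equation $Py+p=Qy+q$, where $P,Q,p,q$ have entries in $R[x]$ and $y$ ranges over $R((x))^k$. A set is \emph{definable} if it is the projection of the solutions of a system onto some of the variables.

\begin{lemma}\label{lem:def}
The denotations of circuits of sort $(n,m)$ are exactly the definable subsets of $R((x))^{n+m}$. Both translations are effective, and a system with $p=q=0$ gives a circuit without $\mathsf{one}$ or $\mathsf{one}^\circ$.
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\qed\end{proof}

Intersections, products and projections of definable sets are definable. So is the singleton of a rational series, because $g=w+xHg$ has the unique solution $g=\sum_jH^jw\,x^j$. Over $\N$, $\Qp$ and $\Rp$, inequalities between series are read coefficientwise. They are definable using slack variables. We allow subtraction in systems over these semirings, since terms can be moved across an equation.

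\begin{example}\label{ex:place}
Over $\N$, the equation $y+v=x(y+u)$ describes a Petri net place that receives the tokens $u$ and releases the tokens $v$. Hiding $y$ leaves the condition that tokens are released only after they arrive. Over a field it would leave no condition. The equation $y_1+y_2=1+x(y_1+y_2)$ describes one token that, from time $0$ on, chooses at each step between two places.
\end{example}

\section{Contextual Equivalence and Full Abstraction}\label{sec:fa}

\begin{definition}
For $c$ of sort $(0,0)$, write $c\up$ if $c$ has an infinite computation. A \emph{context} $C[-]$ is a circuit of sort $(0,0)$ with exactly one hole. For $c,d$ of the same sort, write $c\sqsubseteq d$ if $C[c]\up$ implies $C[d]\up$ for all contexts. The circuits are \emph{contextually equivalent}, $c\equiv d$, if $c\sqsubseteq d$ and $d\sqsubseteq c$.
\end{definition}

\begin{lemma}\label{lem:context}
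Over every semiring, $c\sqsubseteq d$ iff every definable set that meets $\sem c$ also meets $\sem d$.
\end{lemma}
\begin{proof}
Translate a context $C$ into a system, with no equation for the hole, and project onto the ports of the hole. This gives a definable set $E_C$. By Proposition~\ref{prop:traj}, $C[c]\up$ iff $E_C$ meets $\sem c$. Every definable set is of the form $E_C$: take a circuit denoting it and connect its ports to those of the hole.\qed
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
Let $R$ be $\N$, $\Rp$, a right Noetherian ring or a finite semiring. For all circuits $c,d$ over $R$ of the same sort,
\[c\sqsubseteq d\quad\text{iff}\quad\sem c\subseteq\sem d.\]
In particular, $c\equiv d$ iff $\sem c=\sem d$.
\end{theorem}

We will deduce the theorem from two properties of $R$.
\begin{description}
\item[(P1)] Every definable set is closed.
\item[(P2)] For every definable $X$, every $\sigma\in X$ and every $T\ge0$, there is a definable set $E$ that meets $X$ and satisfies $\tau=_T\sigma$ for all $\tau\in E$.
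\end{description}

\subsection{Noetherian Rings and Finite Semirings}

Let $K$ be a right Noetherian ring. Systems over $K$ can be written $Ay=b$, with $A\in K[x]^{l\times k}$ and $b\in K[x]^l$. The next two lemmas will also be needed for $\N$ and $\Rp$.

\begin{lemma}\label{lem:div}
Let $M=A\,K((x))^k$ and $I=\{z(0)\mid z\in M,\ z=_00\}$. Let $Z$ be an $l\times p$ matrix whose columns lie in $M$ and vanish before $0$, such that the columns of $Z(0)$ generate the right $K$-module $I$. Then $M=Z\,K((x))^p$, and $M$ is closed. Such a $Z$ always exists.
\end{lemma}
\begin{proof}
A suitable $Z$ exists because $I\subseteq K^l$ is finitely generated. Clearly $Z\,K((x))^p\subseteq M$. Let $z$ lie in the closure of $M$ and vanish before $t$. Some $z'\in M$ has $z'=_{t+1}z$, so $z(t)=(x^{-t}z')(0)\in I$. Choose $f(t)\in K^p$ with $z(t)=Z(0)f(t)$. Then $z-Zf(t)x^t$ lies in the closure of $M$ and vanishes before $t+1$. Repeating this step produces $f\in K((x))^p$ with $z=Zf$.\qed
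\end{proof}

\begin{lemma}\label{lem:rat}
If $Ay=b$, then for every $T$ there is a rational solution $y'=_Ty$.
\end{lemma}
\begin{proof}
Write $A=\sum_{i=0}^DA_ix^i$ with $D\ge1$. Increase $T$ so that $b(t)=0$ for $t\ge T$. For blocks of $D$ vectors in $K^k$, write
\begin{equation}\label{eq:step}
(s_1,\dots,s_D)\to(s_2,\dots,s_{D+1})\quad\text{if}\quad\textstyle\sum_{i=0}^DA_is_{D+1-i}=0.
\end{equation}
This relation is right $K$-linear. The blocks that start an infinite $\to$-chain therefore form a submodule $V$, generated by the columns of a finite matrix $G$. Each column has a successor in $V$, so there is a square matrix $H$ with $Gw\to GHw$ for all $w$. The block $(y(T-D),\dots,y(T-1))$ lies in $V$; write it as $Gw$. Let $y'$ agree with $y$ before $T$, and let $y'(T-1+j)$ be the last vector of $GH^jw$ for $j\ge1$. This is a rational solution.\qed
\end{proof}

\begin{proposition}\label{prop:ring}
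Right Noetherian rings and finite semirings satisfy (P1) and (P2).
\end{proposition}
\begin{proof}
The set $\{u\mid\exists y.\ A'u+Ay=b\}$ is the preimage of $A\,K((x))^k$ under $u\mapsto b-A'u$. This map preserves each $=_T$, so Lemma~\ref{lem:div} gives (P1). For (P2), Lemma~\ref{lem:rat} gives a rational $\sigma'\in X$ with $\sigma'=_T\sigma$, and we take $E=\{\sigma'\}$. Finite semirings are treated in Appendix~\ref{app}.\qed
\end{proof}

\subsection{Natural Numbers and Nonnegative Reals}

In this subsection $K$ is $\Z$ or $\R$, and $R$ is its nonnegative part. A system over $R$ has the form $Ay=b$, $y\ge0$, with $A\in K[x]^{l\times k}$ and $b\in K[x]^l$. We first divide its variables into a set $F$ of \emph{free} variables and a set $B$ of \emph{bounded} ones.

\begin{lemma}\label{lem:split}
There are a partition $\{1,\dots,k\}=F\sqcup B$, an integer $e\ge0$, and a column $h$ and a row $\lambda$ of rational series in $K[[x]]$ such that, with $g=\lambda A$:
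\begin{enumerate}
\item $Ah=0$, $h\ge0$ and $g\ge0$;
\item $h_i(e)\ge1$ and $g_i=0$ for $i\in F$;
\item $g_i(e)\ge1$ and $h_i=0$ for $i\in B$.
\end{enumerate}
For $K=\Z$ these data can be computed from $A$.
\end{lemma}
\begin{proof}
Order the fraction field of $K[x]$ by declaring $f\succ0$ when the lowest nonzero coefficient of its Laurent expansion is positive. Farkas' lemma holds in every ordered field. For each $i$ it gives either a column $h\succeq0$ with $Ah=0$ and $h_i\succ0$, or a row $\lambda$ with $\lambda A\succeq0$ and $(\lambda A)_i\succ0$. Summing over $i$ gives Tucker's theorem~\cite{Tucker56}: there are $h\succeq0$ and $\lambda$ with $Ah=0$, $g=\lambda A\succeq0$ and $h_i+g_i\succ0$ for all $i$.

Multiplying by the square of a common denominator, we may assume that $h$ and $\lambda$ are polynomial. For $K=\Z$ they can then be found by exhaustive search. Since $\sum_ig_ih_i=\lambda Ah=0$, exactly one of $h_i,g_i$ is nonzero for each $i$. This defines $F$ and $B$.

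It remains to make all coefficients nonnegative. Let $f\succ0$ be a polynomial with lowest term in degree $d$. For $t\ge d$, the coefficient of $f/(1-Nx)$ at time $t$ is
\[N^{t-d}\Big(f(d)+\sum_{j=1}^{t-d}f(d+j)N^{-j}\Big).\]
This is positive for all $t\ge d$ once the integer $N$ satisfies $Nf(d)>\sum_j|f(j)|$. Choose one such $N$ for all the nonzero $h_i$ and $g_i$, and let $e$ be the largest of their lowest degrees. Divide $h$ and $\lambda$ by $1-Nx$, and multiply them by a large positive integer.\qed
\end{proof}

In Example~\ref{ex:place}, all variables of the first equation are free, and both variables of the second are bounded.

Subscripts $F$ and $B$ select entries of $y$ and columns of $A$. Call $y\in K((x))^k$ \emph{admissible} if $y_B\ge0$. Call a real series $\sigma$ \emph{tame} if there is an integer $C$ with $|\sigma(t)|\le C^{t+1}$ for all $t\ge0$. Tame series form a ring that contains the rational series.

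\begin{lemma}\label{lem:repair}
Let $y$ be admissible.
\begin{enumerate}
\item For all $i\in B$ and all $t$, we have $y_i(t)\le(\lambda Ay)(t+e)$.
\item If $y(t)\ge0$ for all $t<T+e$, there is $y'\ge0$ with $Ay'=Ay$ and $y'=_Ty$. If $y$ is tame, so is $y'$.
\end{enumerate}
In particular, $Ay\in A\,R((x))^k$.
\end{lemma}
\begin{proof}
For the first part, $\lambda Ay=\sum_{i\in B}g_iy_i$, all factors are nonnegative, and $g_i(e)\ge1$.

For the second, put $f(t)=\max_i|y_i(t+e)|$ for $t\ge T$, and $f(t)=0$ otherwise. Take $y'=y+hf$. The vector $hf$ is nonnegative and vanishes before $T$. For $i\in F$ and $t\ge T+e$ we have $(h_if)(t)\ge f(t-e)\ge|y_i(t)|$, so $y'\ge0$. If $y$ is tame, then so are $f$ and $y'$.

The last claim follows by taking $T$ sufficiently negative.\qed
\end{proof}

\begin{proposition}\label{prop:closed}
The set $A\,R((x))^k$ is closed in $K((x))^l$. Hence $\N$ and $\Rp$ satisfy (P1).
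\end{proposition}
\begin{proof}
Let $z$ lie in the closure and vanish before $t_0\le0$. For each $j\in\N$ choose $y^j\ge0$ with $Ay^j=_jz$. Then $\lambda Ay^j=_j\lambda z$. By Lemma~\ref{lem:repair}(1), all the $y^j_B$ vanish before $t_1=t_0-e$, and for each $t$ the sequence $(y^j_B(t))_j$ is bounded. Pass to a subsequence along which every coefficient converges in $\R$. Since $R$ is a closed subset of $\R$, the limit $y_B$ has entries in $R((x))$.

Let $M=A_FK((x))^F$. The vectors $Ay^j-A_By^j_B$ lie in $M$, vanish before $t_1$, and converge coefficientwise to $z'=z-A_By_B$. Fix $T>t_1$, and restrict to the times in $[t_1,T)$ those elements of $M$ that vanish before $t_1$. The restrictions form a subgroup of some $\Z^N$ or a subspace of some $\R^N$. In both cases this set is closed in the Euclidean topology, so it contains the restriction of $z'$.

Thus $z'$ lies in the closure of $M$, and Lemma~\ref{lem:div} gives $z'=A_Fy_F$ for some $y_F$. Now $y=(y_F,y_B)$ is admissible and $Ay=z$, so $z\in A\,R((x))^k$ by Lemma~\ref{lem:repair}. Property (P1) follows by taking preimages, as in Proposition~\ref{prop:ring}.\qed
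\end{proof}

For (P2) we cannot simply take all $\tau$ with $\tau=_T\sigma$, since that set need not be definable. We show that it is enough to allow continuations of exponential growth.

\begin{proposition}\label{prop:tame}
If $Ay=b$ and $y\ge0$, then for every $T$ there is a tame $y'\ge0$ with $Ay'=b$ and $y'=_Ty$. Hence $\N$ and $\Rp$ satisfy (P2).
\end{proposition}
\begin{proof}
The series $\lambda b$ is rational, so $y_B$ is tame by Lemma~\ref{lem:repair}(1). Therefore $z=b-A_By_B=A_Fy_F$ is tame.

We first find a tame preimage of $z$. Apply Lemma~\ref{lem:div} to $A_F$. The module $I$ is free, so we can take the columns of $Z(0)$ to be a basis. Write $Z=A_FW$. Deleting the coefficients of $W$ at positive times does not change $Z$ at times $t\le0$. We may thus assume that $W$ and $Z$ consist of Laurent polynomials. We have $z=Zf$ for some $f$ over $K((x))$. Since $Z(0)$ has independent columns, $Z$ has a left inverse over $\R(x)$, and so $f$ is tame. Hence $Wf$ is tame and $A_FWf=z$.

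The difference $y_F-Wf$ lies in the kernel of $A_F$. By Lemma~\ref{lem:rat} this kernel contains a rational $w$ with $w=_{T+e}y_F-Wf$. Then $(Wf+w,y_B)$ is a tame admissible solution that agrees with $y$ before $T+e$. Lemma~\ref{lem:repair}(2) turns it into the required $y'$.

For (P2), take a tame $\sigma'\in X$ with $\sigma'=_T\sigma$, and let $C$ be a common constant for its entries. Let $\pi$ be the part of $\sigma$ before time $T$. The set
\[E=\Big\{\tau\;\Big|\;\pi_i\le\tau_i\le\pi_i+\frac{C^{T+1}x^T}{1-Cx}\ \text{ for all }i\Big\}\]
is definable and contains $\sigma'$, and all its elements agree with $\sigma$ before $T$.\qed
\end{proof}

\subsection{Proof of Full Abstraction}

\begin{proof}[of Theorem~\ref{thm:fa}]
If $\sem c\subseteq\sem d$, then $c\sqsubseteq d$ by Lemma~\ref{lem:context}. Conversely, let $\sigma\in\sem c\setminus\sem d$. Properties (P1) and (P2) hold by Propositions~\ref{prop:ring}--\ref{prop:tame}. By (P1), there is $T\ge0$ such that no element of $\sem d$ agrees with $\sigma$ before $T$. The set $E$ given by (P2) then meets $\sem c$ and misses $\sem d$. So $c\not\sqsubseteq d$.\qed
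\end{proof}

Over rings the theorem also holds for the rational semantics.

\begin{corollary}\label{cor:rat}
Over a right Noetherian ring, $c\sqsubseteq d$ iff $\rsem c\subseteq\rsem d$.
\end{corollary}
\begin{proof}
Use the system for $c$ that has one variable for each wire. By Lemma~\ref{lem:rat} and (P1), $\sem c$ is the closure of $\rsem c$. If $\sigma\in\sem c$ is rational, adjoin the equations defining $\{\sigma\}$ and apply Lemma~\ref{lem:rat}. This shows that $\rsem c$ is the set of rational elements of $\sem c$. The same holds for $d$, so the two semantics give the same inclusions.\qed
\end{proof}

For a field, Corollary~\ref{cor:rat} and the axiomatisation of~\cite{BPSZ19} give the full abstraction theorem of~\cite{BPSZ20}.

\section{Circuits and Counter Machines}\label{sec:machines}

A \emph{counter machine}~\cite{Minsky67} has finitely many locations, counters and instructions. An instruction leads from one location to another. It increments a counter, decrements a positive counter, or checks that a counter is zero. Runs start at a location $\ell_0$ with all counters zero. The machine is \emph{deterministic} if at most one instruction is enabled in each configuration.

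Following Minsky, we code the counter values by $L=2^{n_1}3^{n_2}\cdots$. Let $m$ be the product of the primes used. Whether an instruction $\delta$ is enabled depends only on the location and on $L\bmod m$. Executing it multiplies $L$ by a fixed \emph{ratio} $\rho_\delta\in[1/m,m]$. For a run $\delta_1\delta_2\cdots$, let $L_n$ be the code just before $\delta_n$. Thus $L_1=1$.

\begin{theorem}\label{thm:sim}
Let $R$ be $\N$, $\Qp$ or $\Rp$. From a counter machine one can compute a system with entries in $\N[x]$, having a variable $\epsilon_\delta$ for each instruction, such that the following holds whenever $R=\N$ or the machine is deterministic. The solutions over $R$ correspond bijectively to the infinite runs. In the solution for $\delta_1\delta_2\cdots$,
\[\epsilon_\delta=\sum_{n\,:\,\delta_n=\delta}x^{t_n}\]
for times $t_n\ge0$ with $t_{n+1}-t_n\ge L_n$.
\end{theorem}

The idea is to store $L$ as the duration of a phase of the computation. A counter that runs down stops a phase from lasting too long. To stop it from ending too early we use a twice-integrated signal. This behaves like a vehicle that can avoid a wall only by braking as hard as possible for $L$ steps. Its profile is a discrete form of the quadratic B-spline~\cite{CS66}.

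\begin{lemma}\label{lem:brake}
Let $L$, $pL$ and $qL$ be positive integers with $p>1$, and let $n$ be their sum. Put
\[a=\frac{q+1}{p(p+q)},\qquad a'=-\frac{pa+1}{q}.\]
Then $a'<0<a<1$. Let $\alpha$ be the polynomial whose coefficients, from time $0$, are $pL$ copies of $a$, then $qL$ copies of $a'$, then $L$ copies of $1$. The series $\alpha/(1-x)^2$ is nonnegative and is zero at all times $t\ge n-2$.
\end{lemma}
\begin{proof}
The inequalities follow from $p>1$. The coefficients of $\alpha$ sum to $L(pa+qa'+1)=0$. Their first moment about the centre of the middle block is
\[-paL\cdot\tfrac{(p+q)L}{2}+L\cdot\tfrac{(q+1)L}{2}=0.\]
So $(1-x)^2$ divides $\alpha$, and the quotient has degree $n-3$. The coefficients of $\alpha/(1-x)$ rise from $0$, then fall, then rise to $0$. They are therefore first nonnegative and then nonpositive. Their partial sums rise from $0$ and then fall to $0$, so they are nonnegative.\qed
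\end{proof}

\begin{proof}[of Theorem~\ref{thm:sim}]
Put $s=m+3$. Step $n$ of a run will be represented by a \emph{round} of $s$ \emph{phases}, numbered $0,\dots,s-1$, each lasting $L_n$ time steps. There is also a preliminary round $0$, with $L_0=1$.

\emph{The control graph.} Round $0$ has vertices $v_0,\dots,v_{s-1}$, where $v_j$ is in phase $j$. The other vertices are $(0,\rho,\ell,i)$, in phase $0$, and $(j,\rho,\delta)$, in phase $j$ for $1\le j<s$. Here $\ell$ is a location, $i\in\Z/m$ counts the steps of phase $0$, and $\delta$ is an instruction. The entry $\rho$, which ranges over $1$ and the ratios of the instructions, remembers $L_n/L_{n-1}$. The edges are:
\begin{itemize}
\item $v_0\to\cdots\to v_{s-1}\to(0,1,\ell_0,1)$;
\item $(0,\rho,\ell,i)\to(0,\rho,\ell,i+1)$;
\item $(0,\rho,\ell,i)\to(1,\rho,\delta)$, if $\delta$ is enabled at $\ell$ for codes congruent to $i$;
\item $(j,\rho,\delta)\to(j,\rho,\delta)$, and $(j,\rho,\delta)\to(j+1,\rho,\delta)$ for $j<s-1$;
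\item $(s-1,\rho,\delta)\to(0,\rho_\delta,\ell',1)$, where $\ell'$ is the target of $\delta$.
\end{itemize}
An edge of the third kind \emph{executes} $\delta$. A finite path from $v_0$ is \emph{correct} if the instructions it executes form a run, every completed phase of round $n$ lasts $L_n$ steps, and the current phase has not exceeded its required length. Infinite runs correspond bijectively to infinite paths whose prefixes are all correct.

\emph{The weights.} Fix $0\le k<s$. A \emph{$k$-window} of ratio $\rho$ consists of phases $k+1,\dots,s-1$, each of length $L/\rho$, followed by phases $0,\dots,k$, each of length $L$. Divide it into three blocks: the first $s-2$ phases, the next phase, and the final phase $k$. Their lengths are $pL$, $qL$ and $L$, where $p$ and $q$ depend only on $k$ and $\rho$. Moreover $p\ge(s-2)/m>1$. With $a,a'$ as in Lemma~\ref{lem:brake}, assign the following weights.
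\[
\begin{array}{c|ccc}
&\ \text{first block}\ &\ \text{middle block}\ &\ \text{last block}\ \\\hline
\alpha_k&a&a'&1\\
\gamma_k&0&1/q&-1
\end{array}
\]
A vertex $v$ in phase $j$ receives the weights $\alpha_k(v),\gamma_k(v)$ of the block containing phase $j$. The ratio used is the entry $\rho$ of $v$ if $j\le k$, and $\rho_\delta$ if $j>k$. For $v_j$ we use ratio $1$ if $j>k$, and set both weights to $0$ if $j\le k$.

Along a correct path, the times from $k+1$ on are tiled by $k$-windows, and the vertices carry the weights of those windows. We always have $\alpha_k(v)\le1$, with equality only in phase $k$. Also $\gamma_k(v)=0$ in phase $k+1\bmod s$.

\emph{The system.} Take nonnegative variables $\mu_v$ for the vertices, $f_{vw}$ for the edges, and $Y_k,Z_k$ for $0\le k<s$. Write $\bar\alpha_k=\sum_v\alpha_k(v)\mu_v$ and $\bar\gamma_k=\sum_v\gamma_k(v)\mu_v$. Let $\Lambda>0$ be a common denominator of the weights. The equations are
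\begin{gather*}
\mu_v=\sum_wf_{vw},\qquad \mu_v=[v=v_0]+x\sum_wf_{wv},\\
(1-x)^2Y_k=\Lambda\bar\alpha_k,\qquad(1-x)Z_k=\Lambda\bar\gamma_k,
\end{gather*}
where $[v=v_0]$ is $1$ if $v=v_0$ and $0$ otherwise. Let $\epsilon_\delta$ be the sum of the $f_{vw}$ over the edges that execute $\delta$.

An infinite run gives a solution, in which $\mu$ and $f$ are the indicators of its path. Indeed, each window contributes a nonnegative polynomial to $Y_k$ by Lemma~\ref{lem:brake}, and clearly also to $Z_k$. The formula for $\epsilon_\delta$ holds with $t_n$ the last time of phase $0$ in round $n$.

\emph{There are no other solutions.} In any solution, summing over $v$ gives $\sum_v\mu_v=1/(1-x)$. So all variables vanish before $0$, and $\mu(t)$ is a probability distribution for $t\ge0$. We show by induction on $t$ that $\mu(0),\dots,\mu(t)$ are point masses along a correct path. For $t\le s$ the graph leaves no choice.

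Suppose that at time $t\ge s$ the path is at the $i$th step of phase $k$ of round $n$, with $i\le L_n$. The distribution $\mu(t+1)$ is supported on the successors of the current vertex. Exactly one successor is in phase $k$, and any others are in the next phase. Earlier $k$-windows contribute nothing to $Y_k$ or $Z_k$ from time $t$ on.

If $i<L_n$, put $t^*=t+L_n-i$. By Lemma~\ref{lem:brake}, $Y_k(t^*)$ would be $0$ if $\bar\alpha_k$ were equal to $1$ at the times $t+1,\dots,t^*$. Hence
\[0\le Y_k(t^*)=\Lambda\sum_{t'=t+1}^{t^*}(t^*-t'+1)\big(\bar\alpha_k(t')-1\big).\]
No summand is positive, so $\bar\alpha_k(t+1)=1$. All the mass therefore moves to the successor in phase $k$.

If $i=L_n$, then $Z_k(t)=0$, and $Z_k(t+1)$ is $-\Lambda$ times the mass that stays in phase $k$. So all the mass moves to the next phase. For $k>0$ there is just one successor in that phase. For $k=0$ the current vertex records $L_n\bmod m$, so these successors correspond to the enabled instructions. A deterministic machine has at most one, and over $\N$ every distribution is a point mass. This completes the induction. Finally, $\mu$ determines the other variables.\qed
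\end{proof}

\begin{example}\label{ex:irr}
Take the machine that increments one counter forever. Its system has a unique solution, in which $\epsilon_\delta$ has infinitely many $1$s separated by unbounded runs of $0$s. This series satisfies no linear recurrence, so it is not rational. The corresponding circuit $c$ of sort $(0,0)$ has $c\up$ but $\rsem c=\emptyset$. Thus Corollary~\ref{cor:rat} fails over $\N$, $\Qp$ and $\Rp$, and Theorem~\ref{thm:fa} needs the Laurent series semantics.
\end{example}

\begin{corollary}\label{cor:loops}
Let $K$ be $\Z$, $\Q$ or $\R$. Given integer matrices $A,A'$ and integer vectors $b,z_0$, it is undecidable whether there are vectors $z_1,z_2,\dots$ over $K$ with $Az_t+A'z_{t+1}\ge b$ for all $t\ge0$.
\end{corollary}
\begin{proof}
Take the system of a deterministic machine, and let $z_t$ list the coefficients of all variables at times $t-1$ and $t$. The vector $z_0$ is determined and integral. The equations and sign conditions at time $t+1$ are fixed linear constraints on $(z_t,z_{t+1})$. An infinite sequence exists iff the machine does not halt.\qed
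\end{proof}

\section{Axiomatisability}\label{sec:axioms}

We now locate contextual equivalence over $\N$ in the arithmetical hierarchy~\cite{Rogers67}. The upper bound needs an argument, because a circuit can branch infinitely and can start arbitrarily far in the past.

\begin{proposition}\label{prop:pi1}
Over $\N$, the predicate $c\up$ is $\Pi^0_1$-complete.
\end{proposition}
\begin{proof}
Hardness follows from Theorem~\ref{thm:sim}. For membership, translate $c$ into $Ay=b$, $y\ge0$, and compute $F,B,e$ by Lemma~\ref{lem:split}.

We first bound the starting time. Let $D\ge1$ bound the degrees in $A$. For $j\ge0$, let $S_j$ be the group of blocks $(w(-D),\dots,w(-1))$, where $w\in\Z((x))^F$ satisfies $w=_{-j}0$ and $A_Fw=_00$. These subgroups of $(\Z^F)^D$ increase with $j$, so they stabilise. Moreover $S_{j+1}$ is the image of $S_j$ under the relation~\eqref{eq:step} for $A_F$. The chain is therefore constant from the first $J$ with $S_J=S_{J+1}$. Each $S_j$ is given by finitely many integer linear equations and a projection, so $J$ is computable.

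Let $y\ge0$ be a solution. By Lemma~\ref{lem:repair}(1), $y_B$ vanishes before $-e$. Hence $w=x^ey_F$ satisfies $A_Fw=_00$, and its block lies in $S_J$. Replace the part of $w$ before time $0$ by that of a series witnessing membership in $S_J$. This leaves $A_Fw$ unchanged, and gives an admissible solution that vanishes before $-e-J$. By truncation, the following holds for every $T\ge0$:
\begin{quote}
some admissible $y$, supported on the times in $[-e-J,T)$, has $Ay=_Tb$.
\end{quote}
Conversely, if this holds for every $T$, then $b\in A\,\N((x))^k$ by Lemma~\ref{lem:repair} and Proposition~\ref{prop:closed}. For each $T$ the condition is a finite integer linear program, so it is decidable.\qed
\end{proof}

\begin{theorem}\label{thm:pi2}
Over $\N$, contextual equivalence is $\Pi^0_2$-complete. It is not recursively enumerable even for circuits without $\mathsf{one}$ and $\mathsf{one}^\circ$. Hence no recursively enumerable set of equations axiomatises it, for the whole calculus or for that fragment.
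\end{theorem}
\begin{proof}
By Proposition~\ref{prop:pi1}, the statement ``$C[c]\up$ iff $C[d]\up$, for all $C$'' is $\Pi^0_2$.

For hardness we reduce from totality of a partial recursive function $\varphi$, which is $\Pi^0_2$-complete~\cite{Rogers67}. Consider a machine that increments a counter in a loop and may leave the loop by an instruction $\delta$. It then runs a deterministic program that halts iff $\varphi$ is defined at the counter value. Let $c$, of sort $(0,1)$, denote the set of values of $\epsilon_\delta$. This set contains $0$, because the machine may loop forever. It contains a nonzero series iff $\varphi$ is not total. By Theorem~\ref{thm:fa}, $c\equiv\mathsf{zero}$ iff $\varphi$ is total.

For the fragment, take any system $Py+p=Qy+q$. Let $c$, of sort $(1,0)$, denote $\{u\mid\exists y.\ Py+pu=Qy+qu\}$. By Lemma~\ref{lem:def} we can choose $c$ in the fragment. If the original system has a solution, multiplying it by $u$ shows that $\sem c$ contains every $u$. Otherwise $\sem c$ does not contain $1$. So $c\equiv\mathsf{discard}$ iff the system is solvable, which is a $\Pi^0_1$-hard condition.\qed
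\end{proof}

\section{The Limits of Full Abstraction}\label{sec:limits}

Theorem~\ref{thm:fa} does not extend to all semirings, or even to all commutative rings.

\begin{proposition}\label{prop:ringcex}
There are a commutative ring and circuits $c,d$ over it with $c\equiv d$ and $\sem c\ne\sem d$.
\end{proposition}
\begin{proof}
Let $G=\Z[\frac12]/\Z$ and $R=\Z\oplus G$, with $(n,g)(n',g')=(nn',ng'+n'g)$. Let $\sem c=\{u\mid 2u=xu\}$ and $\sem d=\{0\}$. These differ, since $\sem c$ contains the series $\sum_{t\ge0}2^{-t-1}x^t$ with coefficients in $G$.

By Lemma~\ref{lem:context}, it suffices to show that a system $Ay=b$ having a solution with $y_1\in\sem c$ also has one with $y_1=0$. Write $y=y'+y''$, with $y'$ over $\Z$ and $y''$ over $G$, and split $A$ and $b$ likewise. Then $y_1'=0$, because $\Z((x))$ is a domain. Comparing the $G$-parts of $Ay=b$ gives $Ay''=b''-A''y'$. Some $2^N$ annihilates the finitely many coefficients of $A''$ and $b''$, so $2^NAy''=0$. Thus $y-2^Nx^{-N}y''$ is a solution. Its first entry is $0$, because $2y_1=xy_1$.\qed
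\end{proof}

A more natural counterexample is $\Qp$, which lies between the semirings $\N$ and $\Rp$ of Theorem~\ref{thm:fa}. Over $\Qp$, the ports of a circuit can approximate a real number while a hidden wire requires a related number to be rational.

Call $y\in\Qp((x))$ a \emph{name} if
\[y\le\frac1{1-x}\qquad\text{and}\qquad\pm(1-x)y\le\frac2{1-x/2}.\]
Names form a definable set. The coefficients of a name converge to a real number $\lim y\in[0,1]$, with $|y(t)-\lim y|\le2^{1-t}$ for $t\ge0$. Every number in $[0,1]$ has a name. Call a compact convex set $\Gamma\subseteq[0,1]^k$ \emph{effective} if the set
\[\Gamma^*=\{N\in\Z^{k+1}\mid N\cdot(1,\xi)>0\text{ for all }\xi\in\Gamma\}\]
is recursively enumerable.

\begin{lemma}\label{lem:convex}
If $\Gamma$ is effective, the tuples of names $(y_1,\dots,y_k)$ whose limit lies in $\Gamma$ form a definable set over $\Qp$.
\end{lemma}
\begin{proof}
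Take a deterministic counter machine that enumerates the infinite set $\Gamma^*$. For each $N\in\Gamma^*$ it describes a walk in $\Z^{k+1}$ by unit steps. The walk goes from $0$ to $N$, making all its positive steps first, and returns along the same route. Each point $W$ of this walk satisfies $W\ge0$ or $W\ge N$. Hence $W\cdot(1,\xi)\ge0$ for all $\xi\in\Gamma$.

The machine announces each step by executing a designated instruction. By Theorem~\ref{thm:sim}, a system determines series $\epsilon^+_i,\epsilon^-_i$, for $0\le i\le k$, that mark the steps in each direction. At any time at most one of them is $1$, and the rest are $0$. Let $W(t)$ be the position of the walk after time $t$.

Put $y_0=1/(1-x)$. The McCormick inequalities~\cite{McCormick76}
\[0\le w_i^\pm\le\epsilon_i^\pm,\qquad0\le y_i-w_i^\pm\le y_0-\epsilon_i^\pm\]
hold exactly when $w_i^\pm(t)=\epsilon_i^\pm(t)\,y_i(t)$ for all $t$. Impose them, together with
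\begin{equation}\label{eq:walk}
\frac{4+\sum_{i=0}^k(w_i^+-w_i^-)}{1-x}\ge0.
\end{equation}
Let $\xi$ be the limit of $(y_1,\dots,y_k)$. At time $t\ge0$, the left side of~\eqref{eq:walk} differs from $4+W(t)\cdot(1,\xi)$ by at most $\sum_{t'\ge0}2^{1-t'}=4$. So~\eqref{eq:walk} holds if $\xi\in\Gamma$. If $\xi\notin\Gamma$, a rational hyperplane strictly separates $\xi$ from $\Gamma$. Scaling it gives $N\in\Gamma^*$ with $N\cdot(1,\xi)<-8$, and~\eqref{eq:walk} fails when the walk reaches $N$.\qed
\end{proof}

We use two theorems of Kleene~\cite[Ch.~16]{Rogers67}. First, a subset of $\N$ is hyperarithmetical if both it and its complement are $\Sigma^1_1$. Second, some computable tree of finite sequences of natural numbers has an infinite branch but no hyperarithmetical infinite branch.

\begin{theorem}\label{thm:Q}
Over $\Qp$ there are circuits $c,d$ of sort $(0,2)$ with $c\equiv d$ and $\sem c\ne\sem d$.
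\end{theorem}
\begin{proof}
Fix such a tree. For a binary sequence $\beta=\beta_1\beta_2\cdots$, let $\theta_n(\beta)=1$ if $\beta_1\cdots\beta_n=0^{n_1}1\cdots0^{n_j}1$ for a node $(n_1,\dots,n_j)$ of the tree, and let $\theta_n(\beta)=0$ otherwise. Put
\[a(\beta)=\sum_{n\ge1}\beta_n3^{-n},\qquad\phi(\beta)=\sum_{n\ge1}\theta_n(\beta)2^{-n^2}.\]
The map $a$ is injective. The number $\phi(\beta)$ is irrational iff infinitely many $\theta_n(\beta)$ equal $1$, that is, iff $\beta$ codes an infinite branch.

\emph{The circuits.} Writing $a,\phi$ and $a',\phi'$ for the values at $\beta$ and $\beta'$, define
\[\Phi(\beta,\beta')=\Big(\frac{a+a'}2,\ \frac{a^2+a'^2}2,\ \frac{\phi+\phi'}2+(a-a')^2\Big)\in[0,1]^3.\]
Let $\Gamma$ be the convex hull of the image of $\Phi$. Its projection $\Gamma_0$ onto the first two coordinates is the convex hull of the points $(a(\beta),a(\beta)^2)$. Both sets are compact. The first $n$ bits of $\beta$ and $\beta'$ determine $\Phi(\beta,\beta')$ computably, with error at most $2^{-n}$ in each coordinate. So the minimum on $\Gamma$ of an integer affine function is a computable real, uniformly in the function. Hence $\Gamma$ and $\Gamma_0$ are effective.

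By Lemma~\ref{lem:convex}, there is a circuit $c$ denoting the pairs of names with limit in $\Gamma_0$. The constant names, $\eta/(1-x)$ for rational $\eta\in[0,1]$, are defined by $0\le(1-x)y\le1$. So there is also a circuit $d$ denoting the pairs of names whose limit $(u,v)$ satisfies $(u,v,\eta)\in\Gamma$ for some rational $\eta$. Clearly $\sem d\subseteq\sem c$.

\emph{Their difference.} Consider the fibre of $\Gamma$ over $(u,v)\in\Gamma_0$. If $v=u^2$, strict convexity of the parabola shows that $u=a(\beta)$ for a unique $\beta$, and that the fibre is $\{\phi(\beta)\}$.

If $v\ne u^2$, write $(u,v)$ as a convex combination of points $(a(\beta),a(\beta)^2)$. Two distinct sequences $\beta,\beta'$ occur in it, with weights at least some $\kappa>0$. The same combination of the points $\Phi(\beta,\beta)$ lies in the fibre. Replacing $\kappa\Phi(\beta,\beta)+\kappa\Phi(\beta',\beta')$ by $2\kappa\Phi(\beta,\beta')$ increases the third coordinate and preserves the first two. So the fibre is an interval of positive length, and contains a rational.

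Therefore $\sem c\setminus\sem d$ consists of the pairs of names with limit $(a(\beta),a(\beta)^2)$, where $\beta$ codes an infinite branch. This set is nonempty.

\emph{No context separates them.} Suppose that a definable set $E$ meets $\sem c$ but not $\sem d$, and put $X=E\cap\sem c$. Like every definable set over $\Qp$, the set $X$ contains the midpoint of any two of its elements. All its limits lie on the parabola, so they coincide. Let $\beta$ be the code of a branch that gives this common limit.

For $i\in\{0,1\}$, we have $\beta_n=i$ iff there exist a solution of the system defining $X$ and a binary sequence $\beta'$ such that $\beta'_n=i$ and the first port converges to $a(\beta')$. A solution is coded by a function $\N\to\N$, and the conditions on it and on $\beta'$ are arithmetical. So $\{n\mid\beta_n=1\}$ and its complement are both $\Sigma^1_1$. Then $\beta$ and the branch it codes are hyperarithmetical, contrary to the choice of the tree. By Lemma~\ref{lem:context}, $c\equiv d$.\qed
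\end{proof}

\section{Conclusion and Future Work}

Full abstraction for the affine signal flow calculus extends from fields to $\N$, $\Rp$, right Noetherian rings and finite semirings (Theorem~\ref{thm:fa}). Two other features of the field case are lost over $\N$: rational series no longer suffice (Example~\ref{ex:irr}), and there is no effective axiomatisation (Theorem~\ref{thm:pi2}). Some hypothesis on the semiring is necessary (Proposition~\ref{prop:ringcex} and Theorem~\ref{thm:Q}).

We have not characterised all semirings for which full abstraction holds. Tropical semirings are a natural next case. We have also not given equations for Noetherian rings in the style of~\cite{BPSZ19}. Finally, our contexts are arbitrary circuits, as in~\cite{BPSZ20}. It remains to describe the equivalence obtained when the contexts must themselves be Petri nets.

\appendix
\section{Missing Proofs}\label{app}

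\begin{proof}[of Proposition~\ref{prop:traj}]
We follow the argument of~\cite{BPSZ20}, which does not need subtraction or division. For each constant the claim is immediate from its rule: to realise a given element of the denotation, start at a time $t_0\le0$ before which that element vanishes.

At a negative time, the initial state of any circuit has a transition to itself with all labels zero. This holds for the constants and is preserved by both operations. A computation can therefore be made to start earlier without changing its trajectory. A computation of $c\,;d$ or $c\oplus d$ is a pair of computations with the same starting time that agree on the shared ports, if any. Since starting times can always be aligned, the claim follows by structural induction.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:def}]
Given a circuit, introduce a variable for each wire and each port. Write down the equations of the constants, equate connected ends, and project onto the ports.

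Conversely, the unmirrored constants build a circuit for the graph of any map $y\mapsto Py+p$. It copies the inputs, forms each monomial with an amplifier and registers, and adds the results. The generator $\mathsf{one}$ is needed only if $p\ne0$. Now produce an arbitrary $y$ with $\mathsf{discard}^\circ$ and make three copies. Send two of them through the circuits for $Py+p$ and $Qy+q$, and equate the outputs in pairs using $\mathsf{copy}^\circ\,;\mathsf{discard}$. From the third copy, discard the hidden variables. To move a port to the left, equate it with a new left port in the same way.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:ring} for finite semirings]
Let $X$ be defined by a system whose entries have degree at most $D\ge1$. The equation at time $t$ involves only $y(t-D),\dots,y(t)$, and it has the same form for all $t>D$.

For (P1), let $\sigma$ lie in the closure of $X$. For each $j\in\N$ choose a solution $y^j$ whose projection agrees with $\sigma$ before $j$. Pass to a subsequence that is constant at the times in $[-D,0)$ and eventually constant at each $t\ge0$. Follow its first member before time $0$, and its limit from time $0$ on. The result is a solution with projection $\sigma$.

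For (P2), take a solution $y$ with projection $\sigma$. There are times $\max(T,D)<t_1<t_2$ that are preceded by the same block of $D$ values of $y$. Follow $y$ before $t_1$, and then repeat its values on $[t_1,t_2)$ forever. This solution is eventually periodic, hence rational. Take $E$ to be the singleton of its projection.\qed
\end{proof}

\end{document}
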